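# Complete analyticity and sharp decay of correlations for long-range quantum spin chains at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quantum spin chains whose interactions decay like $r^{-\alpha}$ with $\alpha>2$, or faster, without assuming translation invariance. At every inverse temperature $\beta$, we prove that the partition function stays nonzero under all complex perturbations of local strength $e^{-C(1+\beta)}$, uniformly in the length of the chain. We also prove that correlations decay in trace norm with the same profile as the interaction. This answers three questions left open by Kimura and Kuwahara. The proof starts from Ducatez's rank-one approximation of inhomogeneous products of transfer operators by the Birkhoff–Hopf theorem.

## 1. Introduction

### 1.1 Setting

Let $\Lambda\subset\mathbb Z$ be a finite interval with a finite-dimensional Hilbert space at each site. No constant below depends on $\Lambda$ or on these dimensions.

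An *interaction* $\Psi$ assigns to each nonempty $S\subset\Lambda$ an operator $\Psi_S$ supported in $S$, not necessarily self-adjoint. Fix $\kappa\in(0,1]$ and put
$$H_\Psi=\sum_S\Psi_S,\qquad \|\Psi\|_\kappa=\max_x\sum_{S\ni x}e^{\kappa|S|}\|\Psi_S\|.$$

The letter $\Phi$ denotes a self-adjoint interaction. Its Gibbs state is $\rho=e^{-\beta H_\Phi}/\operatorname{Tr}e^{-\beta H_\Phi}$, with marginals $\rho_X$. Our main class of interactions is defined by
$$\sum_{S\ni x,y}e^{\kappa|S|}\|\Phi_S\|\le gF(|x-y|)\quad(x\ne y),\qquad F(r)=(1+r)^{-\alpha}e^{-\mu r^s},\tag{D}$$
where $\alpha>2$, $\mu\ge0$ and $0<s\le1$. One-site terms are unrestricted. For $k$-body interactions the weight $e^{\kappa|S|}$ only changes $g$. The class also contains every many-body interaction with $\sup_x\sum_{S\ni x}e^{\lambda\operatorname{diam}S}\|\Phi_S\|<\infty$ for some $\lambda>0$.

### 1.2 Previous results

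For classical chains with slowly decaying interactions, analyticity at all temperatures is due to Dobrushin [1]; see also Cassandro and Olivieri [2]. The quantum results are as follows.

* **Finite range.** Araki [3] proved analyticity and exponential clustering for translation-invariant chains. Bergamaschi and Chen [4] proved exponential clustering without translation invariance. Rouzé and Stilck França [5] obtained clustering and rapid mixing uniformly in the on-site fields.
* **Bounded surface energy.** The KMS state is unique, by Araki and Kishimoto [6].
* **Exponential tails.** Pérez-García and Pérez-Hernández [7] proved exponential clustering above a threshold temperature.
* **Long range, all temperatures.** For $k$-body interactions, Kimura and Kuwahara [8] bounded correlations at distance $d$ by $d^{2-\alpha}\log^{2\alpha}d$ for power laws. For tails $e^{-\mu r^s}$ their bound is $\exp(-cd^{s/(1+s)})$.

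Kimura and Kuwahara explicitly leave three problems open:

1. control of the complex zeros of the partition function;
2. exponential clustering for exponential tails, where they obtain $e^{-c\sqrt d}$;
3. the bound $d^{-\alpha}$ for observables on a bounded number of sites.

A recent preprint [9] announces the absence of phase transitions for translation-invariant chains with finite surface energy. I have seen only an excerpt of it, and I claim no priority for qualitative statements in that class. The theorems below do not assume translation invariance, and Theorem 1 also reaches interactions of infinite surface energy.

### 1.3 New results

For an integer $R\ge1$, define the truncated surface energy and the tail of $\Phi$ by
$$\mathsf j(R)=\max_x\sum_{\substack{\operatorname{diam}S\le R\\ \min S\le x<\max S}}\|\Phi_S\|,\qquad 
\mathsf t(R)=\max_x\sum_{\substack{S\ni x\\ \operatorname{diam}S>R}}e^{\kappa|S|}\|\Phi_S\|.$$
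For arbitrary complex interactions $\Psi,\Psi'$ put
$$Z(\Psi,\Psi')=\operatorname{Tr}\big[e^{-H_{\Psi'}}e^{-\beta H_\Phi-H_\Psi}\big].$$

**Theorem 1 (complete analyticity).** There is a constant $C_\kappa$, depending only on $\kappa$, such that the following holds. If, for some $R$,
$$R\big(\beta\,\mathsf t(R)+\|\Psi\|_\kappa+\|\Psi'\|_\kappa\big)\le e^{-C_\kappa(1+\beta\,\mathsf j(R))},\tag{1}$$
then $Z(\Psi,\Psi')\neq0$. On this set of perturbations the continuous logarithm satisfies
$$\Big|\log\frac{Z(\Psi,\Psi')}{Z(0,0)}\Big|\le|\Lambda|.$$
Under (D), these conclusions hold for every $\beta>0$ whenever
$$\|\Psi\|_\kappa+\|\Psi'\|_\kappa\le r_\beta:=e^{-C(1+\beta)},\qquad C=C(\kappa,g,F).$$

**Theorem 2 (sharp clustering).** Assume (D). There is $C=C(\kappa,g,F)$ such that the following holds for every $\beta>0$, with $\xi=e^{C(1+\beta)}$. If $X,Y\subset\Lambda$ are disjoint and are unions of $n_X$ and $n_Y$ intervals, then
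$$\|\rho_{X\cup Y}-\rho_X\otimes\rho_Y\|_1\le Ce^{n_X+n_Y}\sum_{x\in X,\,y\in Y}F\big(|x-y|/\xi\big).$$

Theorem 1 settles problem 1. For problems 2 and 3, write $d=\operatorname{dist}(X,Y)$. Theorem 2 gives:

* $C\xi^2e^{-\mu(d/\xi)^s}$ for two intervals of any length, which is exponential decay when $s=1$;
* $O(\xi^\alpha d^{-\alpha})$ for sets of bounded cardinality;
* $C\xi^\alpha d^{2-\alpha}$ for two intervals of any length, which removes the logarithms in [8].

**Corollary 3.**

(a) Let $\Phi$ be translation invariant on $\mathbb Z$. Assume either that $\sum_{S\ni0}e^{\kappa|S|}(1+\operatorname{diam}S)\|\Phi_S\|<\infty$, or that $\Phi$ is two-body with $\|\Phi_{\{0,r\}}\|=o(1/(r^2\log r))$. The second case allows infinite surface energy. Let $\Theta_1,\dots,\Theta_k$ be translation-invariant self-adjoint interactions of finite $\kappa$-norm. Then the pressure of $\beta\Phi+\sum\lambda_i\Theta_i$ is jointly real analytic near every point $(\beta,0)$ with $\beta>0$.

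(b) Fill $\mathbb Z^\nu$ with parallel copies of a translation-invariant chain satisfying (D). Couple them by a translation-invariant self-adjoint interaction $V$. The conclusion of (a) holds for the coupled system whenever $\beta\|V\|_\kappa<r_\beta$. Thus the critical temperature is $O(1/\log\|V\|_\kappa^{-1})$ as $V\to0$.

(c) Assume (D), and let $\Theta$ be self-adjoint with $\|\Theta\|_\kappa\le1$. If $H_\Theta$ has variance $\sigma^2>0$ in $\rho$, its standardized law is within Kolmogorov distance $C|\Lambda|/(r_\beta\sigma)^3$ of the standard normal law.

For variance of order $|\Lambda|$, part (c) gives the optimal rate $|\Lambda|^{-1/2}$. The general theorem of [10] loses logarithms under exponential clustering and a power under algebraic clustering.

**Sharpness.** Classical Ising ferromagnets show that three features cannot be improved.

* There is a phase transition at $\alpha=2$ [11].
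* The nearest-neighbour chain has a singularity at the field $h$ with $\sinh h=ie^{-2\beta}$, and correlation length of order $e^{2\beta}$. So $r_\beta^{-1}$ and $\xi$ must be exponential in $\beta$.
* Griffiths' inequality gives $\langle\sigma_x\sigma_y\rangle\ge\tanh(\beta J_{xy})$. So the exponents $\alpha$ and $s$ in Theorem 2 are optimal.

### 1.4 Method

Ducatez [12] studied inhomogeneous jellium by approximating products of different transfer operators by rank-one operators, in the order of a cone. In Section 3 we do this in the completely positive order. The transfer maps come from Hastings' quantum belief propagation [13], which [5, 8] also use. Hilbert's metric was applied to completely positive maps in [14].

The main new step is Proposition 8. It upgrades static mixing to an estimate for arbitrary imaginary-time insertions, in which the errors from different blocks multiply. This permits a block expansion in the spirit of [2]. Only real-time locality is used, so the divergence of imaginary-time evolution that limits [3, 7] plays no role.

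## 2. Two locality lemmas

Let $J\ge1$. A *$J$-chain* is a finite row of finite-dimensional systems, called *cells*, with Hamiltonian
$$K=\sum_ih_i+\sum_iv_i.$$
Here $h_i$ is an arbitrary self-adjoint operator on cell $i$. The *bond* $v_i$ is self-adjoint, acts on cells $i,i+1$, and satisfies $\|v_i\|\le J$. For an interval $I$, let $K_I$ be the sum of the terms supported in $I$.

The next two lemmas are standard [13, 15]. We include proofs because their uniformity matters.

**Lemma 4 (Lieb–Robinson bound).** Let $X\subset I$ be intervals. Suppose each endpoint of $I$ is either an endpoint of the chain or at distance at least $r$ from $X$. If $A$ acts on $X$ and an arbitrary auxiliary system, then
$$\|e^{itK}Ae^{-itK}-e^{itK_I}Ae^{-itK_I}\|\le e^{6J|t|-r}\|A\|.$$

*Proof.* By symmetry take $t\ge0$. Put $c_i(t)=\|[v_i,e^{itK}Ae^{-itK}]\|\le2J\|A\|$. By Duhamel's formula, deleting a set of bonds changes the evolved operator by at most the sum of $\int_0^tc_i$ over those bonds.

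For $i>\max X$, deleting $v_{i-1}$ gives an evolved operator that commutes with $v_i$. Hence $c_i(t)\le2J\int_0^tc_{i-1}$, and
$$\int_0^tc_{\max X+k}\le\frac{(2Jt)^{k+1}}{(k+1)!}\|A\|\le e^{2eJt-k-1}\|A\|.$$
The same holds on the left. Now delete the at most two bonds leaving $I$. ∎

**Lemma 5 (belief propagation).** Let $v$ be the central bond of an interval $I$ of $2r+2$ cells. There are invertible operators $\eta,\tilde\eta$, with $\tilde\eta$ supported in $I$, such that
$$e^{-K}=\eta e^{-(K-v)}\eta^*,\qquad \|\eta^{\pm1}\|,\|\tilde\eta^{\pm1}\|\le e^{J/2},\qquad\|\eta-\tilde\eta\|\le2Je^{J/2}e^{-r/(6J)}.$$

*Proof.* The function $f(t)=\frac4\pi\sum_{k\ge1\text{ odd}}k^{-1}e^{-k\pi|t|}$ is a probability density. Its Fourier transform is $\tanh(\omega/2)/(\omega/2)$, and $\int f(t)e^{|t|}dt\le2$. For $0\le u\le1$ put
$$K(u)=K-(1-u)v,\qquad\phi(u)=\int f(t)\,e^{itK(u)}ve^{-itK(u)}dt.$$
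Evaluating Duhamel's formula in an eigenbasis of $K(u)$ gives
$$\partial_ue^{-K(u)}=-\tfrac12\big(\phi(u)e^{-K(u)}+e^{-K(u)}\phi(u)\big).$$
Let $\eta=\eta(1)$, where $\eta'=-\frac12\phi\eta$ and $\eta(0)=1$. Define $\tilde\phi,\tilde\eta$ in the same way from $K(u)_I$. The identity follows, and so do the norm bounds, since $\|\phi\|,\|\tilde\phi\|\le J$.

By Lemma 4 and the inequality $\min(2,e^{6J|t|-r})\le2e^{|t|-r/(6J)}$, we have $\|\phi-\tilde\phi\|\le4Je^{-r/(6J)}$. Variation of constants gives the last bound. ∎

## 3. Rank-one approximation and static mixing

For positive definite matrices, Hilbert's projective distance is
$$d_H(x,y)=\inf\{\log(b/a):\ a,b>0,\ ax\le y\le bx\}.$$
We use the **Birkhoff–Hopf theorem** [16]. If a linear map $T$ between matrix algebras preserves positive definiteness and $\Delta=\sup d_H(Tx,Ty)<\infty$, then
$$d_H(Tx,Ty)\le\tanh(\Delta/4)\,d_H(x,y).$$

Write $T\preceq T'$ if $T'-T$ is completely positive. This order is preserved by composition with completely positive maps.

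**Lemma 6.** Let $T_1,\dots,T_{2k}$ be composable maps with $e^{-J}P_j\preceq T_j\preceq e^JP_j$, where $P_j(x)=\operatorname{Tr}(x)\sigma_j$ and $\sigma_j$ is positive definite. Put $\theta=1-e^{-2J}$. There is a map $Q(x)=l(x)\sigma$, with $l$ a positive functional and $\sigma$ positive definite, such that
$$Q\preceq T_{2k}\cdots T_1\preceq\lambda Q,\qquad\lambda=\frac{\exp(4J\theta^{k-1})}{1-\theta^k}.$$

*Proof.* Let $G=T_k\cdots T_1$ and $G'=T_{2k}\cdots T_{k+1}$. The maps $D_j=T_j-e^{-J}P_j$ satisfy $0\preceq D_j\preceq\theta T_j$. Therefore $G_0=G-D_k\cdots D_1$ satisfies
$$(1-\theta^k)G\preceq G_0\preceq G.$$
Telescoping gives
$$G_0=e^{-J}\sum_{j=1}^kT_k\cdots T_{j+1}P_jD_{j-1}\cdots D_1=\sum_{j=1}^kl_j(\cdot)\,y_j,$$
with positive functionals $l_j$ and positive definite $y_j$.

The image of each $T_j$ has projective diameter at most $4J$, and $\tanh J\le\theta$. By Birkhoff–Hopf, the image of $G'$ has diameter at most $\Delta=4J\theta^{k-1}$. With $\sigma=G'y_1$, there are thus $c_j>0$ such that $c_j\sigma\le G'y_j\le e^\Delta c_j\sigma$.

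Set $Q=\sum_jc_jl_j(\cdot)\sigma$. Then $Q\preceq G'G_0\preceq e^\Delta Q$, and the comparison of $G_0$ with $G$ completes the proof. ∎

**Proposition 7.** There is an absolute constant $C_0$ with the following property. Let $0<\delta<1$, and split a $J$-chain into consecutive intervals $X,M,Y$ with
$$|M|\ge e^{C_0J}(1+\log\delta^{-1})^2.$$
Then $\varrho=e^{-K}/\operatorname{Tr}e^{-K}$ satisfies $\|\varrho_{X\cup Y}-\varrho_X\otimes\varrho_Y\|_1\le\delta$.

*Proof.* We choose integers $k,r$ at the end. Enlarging $Y$ if necessary, assume that $M$ consists of $2k$ consecutive intervals $I_j$ of $2r+2$ cells. Write $I_j^-$ and $I_j^+$ for their left and right halves, and set $I_0^+=X$ and $I_{2k+1}^-=Y$.

Deleting the central bonds of the $I_j$ gives a product Gibbs state $\varrho'=\bigotimes_{j=0}^{2k}\varrho^{(j)}$, where $\varrho^{(j)}$ lives on $I_j^+\cup I_{j+1}^-$. Restore the bonds one at a time using Lemma 5. Then $\varrho$ is the normalization of $\eta\varrho'\eta^*$, where $\eta=\eta_{2k}\cdots\eta_1$.

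Let $\tilde\eta=\bigotimes_j\tilde\eta_j$, and let $\tilde\varrho$ be the normalization of $\tilde\eta\varrho'\tilde\eta^*$. We have $\|\eta^{\pm1}\|,\|\tilde\eta^{\pm1}\|\le e^{kJ}$ and $\|\eta-\tilde\eta\|\le4kJe^{kJ}e^{-r/(6J)}$. Consequently
$$\|\varrho-\tilde\varrho\|_1\le16kJe^{4kJ}e^{-r/(6J)}.\tag{2}$$

Define a map from operators on $I_j^-$ to operators on $I_{j+1}^-$ by
$$T_j(x)=\operatorname{Tr}_{I_j}\big[\tilde\eta_j^*\tilde\eta_j\,(x\otimes\varrho^{(j)})\big].$$
This formula defines a completely positive map for any positive operator on $I_j$ in place of $\tilde\eta_j^*\tilde\eta_j$. Since $e^{-J}\le\tilde\eta_j^*\tilde\eta_j\le e^J$, Lemma 6 applies, with $\sigma_j$ the marginal of $\varrho^{(j)}$ on $I_{j+1}^-$. Moreover,
$$\operatorname{Tr}_M(\tilde\eta\varrho'\tilde\eta^*)=(\mathrm{id}_X\otimes T_{2k}\cdots T_1)(\varrho^{(0)}).$$
This operator lies between the positive product operator $(\mathrm{id}\otimes Q)(\varrho^{(0)})$ and $\lambda$ times that operator. So $\tilde\varrho_{X\cup Y}$ is within $2(\lambda-1)$ of a product state in trace norm.

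Put $u=1+\log\delta^{-1}$. Choose $k=\lceil Ce^{2J}(J+u)\rceil$ and $r=\lceil CJ(kJ+u)\rceil$ with a large absolute constant $C$. Then $2(\lambda-1)$ and the right side of (2) are each at most $\delta/6$, and $2k(2r+2)\le e^{C_0J}u^2$.

Finally, a state within $\delta/3$ of a product state is within $\delta$ of the product of its own marginals. ∎

## 4. Cutting many blocks at once

Given $0<\varepsilon<1$, set
$$\delta=\varepsilon\exp(-20Je^{12J}),\qquad r=\lceil\log\delta^{-1}\rceil,\qquad \ell=2r+2+\lceil e^{C_0J}(1+\log\delta^{-1})^2\rceil.$$
For an absolute constant $C_1$,
$$\ell\le e^{C_1J}(1+\log\varepsilon^{-1})^2.\tag{3}$$

Consider a $J$-chain made of $m$ consecutive *blocks* of $\ell$ cells, indexed by $[m]=\{1,\dots,m\}$. Let $K_b$ be the Hamiltonian of the isolated block $b$, and put $Z_b=\operatorname{Tr}e^{-K_b}$.

To *cut* block $b$, replace it by two copies, each with Hamiltonian $K_b$. Attach the bond coming from block $b-1$ to the first copy and the bond going to block $b+1$ to the second copy. For $U\subset[m]$, let $K^U$ be the Hamiltonian in which exactly the blocks outside $U$ are cut. Thus $K^{[m]}=K$. Define
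$$N_U=\operatorname{Tr}e^{-K^\varnothing}\Big/\prod_{b\in U}Z_b.$$

Let $\mathbf A$ be a list of operators $A_1,\dots,A_n$, supported in the blocks of $U$, with times $0\le\tau_1\le\dots\le\tau_n\le1$. Put
$$G_U(\mathbf A)=N_U^{-1}\operatorname{Tr}\big[e^{-\tau_1K^U}A_1e^{-(\tau_2-\tau_1)K^U}\cdots A_ne^{-(1-\tau_n)K^U}\big].$$

**Proposition 8.** Let $T,E\subset[m]$ be disjoint, and let all $A_j$ be supported in the blocks of $T$. Then
$$\Big|\sum_{D\subset E}(-1)^{|D|}G_{T\cup(E\setminus D)}(\mathbf A)\Big|\le\varepsilon^{|E|}(1+\varepsilon)^{|T|}\prod_j\|A_j\|.$$

*Proof.* Let $z_T=N_T^{-1}\operatorname{Tr}e^{-K^T}$. It suffices to prove the bound with $z_T$ in place of $(1+\varepsilon)^{|T|}$. Indeed, that bound with $n=0$ and $E=\{b\}$ gives $z_{T\cup\{b\}}\le(1+\varepsilon)z_T$, and $z_\varnothing=1$.

**Step 1: isolating the blocks of $E$.** Let $\mathcal V$ be the set of inter-block bonds with an end in a block of $E$, so $|\mathcal V|\le2|E|$. For $U=T\cup(E\setminus D)$, delete these bonds from $K^U$. Call the result $H_D$, and call its Gibbs state $\varrho_D$.

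The system $H_D$ consists of independent parts:

* one copy of each block in $E\setminus D$;
* two copies of each block in $D$;
* a remainder that does not depend on $D$.

It follows that $\zeta=N_U^{-1}\operatorname{Tr}e^{-H_D}$ does not depend on $D$. Taking $D=E$ shows that $\zeta\le e^{2J|E|}z_T$.

Expand every exponential in $G_U(\mathbf A)$ in a Dyson series in the bonds of $\mathcal V$. The alternating sum becomes
$$\zeta\sum_{q\ge0}\frac{(-1)^q}{q!}\sum_{\mathcal V^q}\int_{[0,1]^q}f(\tau')\,ds_1\cdots ds_q.\tag{4}$$
Here the $q$ chosen bonds, at times $s_1,\dots,s_q$, are merged with $\mathbf A$ into a time-ordered list $O_1,\dots,O_p$ with time vector $\tau'$. The function $f$ is
$$f(z)=\sum_{D\subset E}(-1)^{|D|}\operatorname{Tr}\big[O_1(z_1)\cdots O_p(z_p)\varrho_D\big],\qquad O(z)=e^{-zH_D}Oe^{zH_D}.$$

Let $\mathcal B\subset[p]$ be the positions of the $q$ bonds, and let $\Sigma=\{x:0\le x_1\le\dots\le x_p\le1\}$. We claim that
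$$|f(x)|\le\delta^{|E|}(9e^{12J})^q\prod_j\|O_j\|\qquad(x\in\Sigma).\tag{5}$$
Given (5), the modulus of (4) is at most
$$z_T\big(\delta e^{2J+18Je^{12J}}\big)^{|E|}\prod_j\|A_j\|\le z_T\,\varepsilon^{|E|}\prod_j\|A_j\|,$$
as required.

**Step 2: real times.** Let $x=(0,\dots,0,1,\dots,1)$ be a vertex of $\Sigma$, and let $t\in\mathbb R^p$. We show that
$$|f(x+it)|\le\delta^{|E|}\prod_j\|O_j\|\prod_{j\in\mathcal B}9e^{12J|t_j|}.\tag{6}$$
By cyclicity of the trace, each term of $f(x+it)$ is the expectation in $\varrho_D$ of a cyclic rearrangement of $O_1(it_1)\cdots O_p(it_p)$. The rearrangement is the same for all $D$. After relabelling we may take $x=0$.

Call a multilinear form *elementary* if it is written as
$$(y_1,\dots,y_p)\longmapsto\operatorname{Tr}[\sigma\,\Gamma_1(y_1)\cdots\Gamma_p(y_p)],$$
with linear maps $\Gamma_j$ between matrix algebras. Its *cost* is $\|\sigma\|_1\prod_j\|\Gamma_j\|_{cb}$, where $\|\Gamma\|_{cb}=\sup_k\|\Gamma\otimes\mathrm{id}_k\|$. The form is bounded by its cost times $\prod_j\|y_j\|$. A tensor product of elementary forms, taken argument by argument, is elementary, and its cost is at most the product of the costs.

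For $b\in E$, write $j\sim b$ if $j\in\mathcal B$ and the bond $O_j$ has an end in block $b$. Let $\mathcal M_{b,j}$ be the matrix algebra of that end cell if $j\sim b$, and $\mathbb C$ otherwise. Then
$$O_j\in\mathcal M_{\rm rem}\otimes\bigotimes_{b\in E}\mathcal M_{b,j},$$
where $\mathcal M_{\rm rem}$ is the algebra of the remainder. Checking on simple tensors gives
$$f(it)=\Big(\varphi_{\rm rem}\otimes\bigotimes_{b\in E}(\varphi_b-\varphi_b^{\rm cut})\Big)(O_1,\dots,O_p).\tag{7}$$
Here $\varphi_{\rm rem}$, $\varphi_b$ and $\varphi_b^{\rm cut}$ are the real-time correlation forms of the remainder, of the isolated block, and of its two copies. Each is elementary of cost one: $\sigma$ is a Gibbs state, and each $\Gamma_j$ is an embedding followed by a unitary evolution.

Let $X_b$ and $Y_b$ be the first and last $r+1$ cells of block $b$. In both $\varphi_b$ and $\varphi_b^{\rm cut}$, replace the evolution of each argument $j\sim b$ by the evolution under $K_{X_b}$ or $K_{Y_b}$, according to its end. Do this one argument at a time. By Lemma 4, each replacement changes the form by an elementary form of cost at most $e^{6J|t_j|-r}\le\delta e^{6J|t_j|}$.

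After these replacements, both forms use the same maps into the algebra of $X_b\cup Y_b$. Their states are, respectively, the marginal of $e^{-K_b}/Z_b$ on $X_b\cup Y_b$ and the product of its marginals on $X_b$ and $Y_b$. By Proposition 7, their difference is elementary of cost at most $\delta$.

Thus $\varphi_b-\varphi_b^{\rm cut}$ is a sum of elementary forms of total cost at most
$$\delta\Big(1+2\sum_{j\sim b}e^{6J|t_j|}\Big)\le\delta\prod_{j\sim b}3e^{6J|t_j|}.$$
Each bond has ends in at most two blocks of $E$, so (7) implies (6).

**Step 3: interpolation.** Put
$$h(z)=f(z)\prod_{j\in\mathcal B}e^{6Jz_j^2},\qquad M(x)=\sup_{t\in\mathbb R^p}|h(x+it)|.$$
The function $f$ is a finite linear combination of exponentials of real linear forms. Hence $h$ is entire and bounded on $\Sigma+i\mathbb R^p$.

For $x,x'\in\Sigma$, apply the three-lines theorem to $w\mapsto h(x+w(x'-x)+it)$. It gives $M\le\max(M(x),M(x'))$ on the segment $[x,x']$. So $M$ is bounded on $\Sigma$ by its largest value at a vertex.

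At a vertex, (6) and the inequality $6J(1-t^2)+12J|t|\le12J$ bound $M$ by the right side of (5). Since $|f(x)|\le|h(x)|$ for real $x$, this proves (5). ∎

## 5. The expansion

We keep the chain of Section 4 and add perturbations. Let $\mathcal P$ be a finite set of *labels*. Each $e\in\mathcal P$ comes with a nonempty set $T_e\subset[m]$ and operators $W_e,W'_e$ supported in those blocks. Put $w_e=\|W_e\|+\|W'_e\|$. For $P\subset\mathcal P$ write $W_P=\sum_{e\in P}W_e$, and define $W'_P$ likewise. Assume
$$0<a\le\tfrac18,\qquad\varepsilon\le\frac a{26},\qquad\max_b\sum_{e\in\mathcal P:\,b\in T_e}e^{7a|T_e|}w_e\le\varepsilon.\tag{8}$$

The combinatorics in this section is the usual polymer method, with the inductive convergence argument of Dobrushin; see [17].

### 5.1 Weights

Add one *defect label* $b$ for each block, with $T_b=\{b\}$. For $T\subset[m]$ put
$$T^+=T\cup(T+1)\subset\Omega:=[m+1].$$
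The *support* of a label is $\bar e=T_e^+$. A *configuration* $\mathcal S$ is a set of labels, with support $\bar{\mathcal S}=\bigcup_{e\in\mathcal S}\bar e$. Two labels are adjacent if their supports meet. This defines the connected components of a configuration.

Let $\mathcal S$ consist of $P\subset\mathcal P$ and a set $E$ of defects. Let $O$ be an operator on a set $T_0$ of blocks, and put $T=T_0\cup\bigcup_{e\in P}T_e$. If $E\cap T\ne\varnothing$, set $\omega(\mathcal S;T_0,O)=0$. Otherwise set
$$\omega(\mathcal S;T_0,O)=\sum_{D\subset E}\sum_{P'\subset P}(-1)^{|D|+|P\setminus P'|}N_U^{-1}\operatorname{Tr}\big[Oe^{-W'_{P'}}e^{-K^U-W_{P'}}\big],$$
where $U=T\cup(E\setminus D)$. Write $\omega(\mathcal S)=\omega(\mathcal S;\varnothing,1)$. These weights have three properties.

**(i) Sum.** Möbius inversion, first in $E$ and then in $P$, gives
$$\sum_{\mathcal S}\omega(\mathcal S;T_0,O)=N_{[m]}^{-1}\operatorname{Tr}\big[Oe^{-W'_{\mathcal P}}e^{-K-W_{\mathcal P}}\big].$$

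**(ii) Factorization.** If $T_1^+\cup\bar{\mathcal S}_1$ and $T_2^+\cup\bar{\mathcal S}_2$ are disjoint, then
$$\omega(\mathcal S_1\cup\mathcal S_2;T_1\cup T_2,O_1\otimes O_2)=\omega(\mathcal S_1;T_1,O_1)\,\omega(\mathcal S_2;T_2,O_2).$$
To see this, note that the fully cut system consists of independent pieces indexed by $\Omega$. Piece $x$ contains the second copy of block $x-1$ and the first copy of block $x$, when these exist. Leaving block $b$ uncut glues pieces $b$ and $b+1$ and divides the normalization by $Z_b$. In each summand, the pieces outside $U^+$ cancel against the normalization. The others form two independent systems, one for each of the two disjoint sets.

**(iii) Bound.** Put $p_b=\varepsilon$ for defects, and $p_e=(1+\varepsilon)^{|T_e|}(e^{w_e}-1)$ for $e\in\mathcal P$. Then
$$|\omega(\mathcal S;T_0,O)|\le\|O\|(1+\varepsilon)^{|T_0|}\prod_{e\in\mathcal S}p_e.$$
Indeed, expand $e^{-K^U-W_{P'}}$ in a Dyson series and $e^{-W'_{P'}}$ in a power series. Treat $O$ and the $W'_e$ as insertions at time $0$. The alternating sum over $P'$ keeps exactly the terms in which every label of $P$ occurs. Apply Proposition 8 to each such term. The products of the norms of the perturbations, summed and integrated, total $\prod_{e\in P}(e^{w_e}-1)$.

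### 5.2 Convergence

Define
$$u_e=3p_ee^{2a|\bar e|},\qquad q_e=u_ee^{a|\bar e|}.$$
By (8) and $|\bar e|\le2|T_e|$, we have $p_e\le1$ and
$$q_b\le7\varepsilon,\qquad q_e\le6e^{7a|T_e|}w_e\quad(e\in\mathcal P),\qquad\sum_{e:\,x\in\bar e}q_e\le26\varepsilon\le a.\tag{9}$$

**Lemma 9.** The sum of $\prod_{e\in\mathcal S}u_e$ over connected configurations whose support contains a given point is at most $a$. The sum over configurations all of whose components meet a given set $V\subset\Omega$ is at most $e^{a|V|}$.

*Proof.* Let $c_n(x)$ and $A_n(V)$ be these two sums restricted to $|\mathcal S|\le n$. Distinct components have disjoint supports, so
$$A_n(V)\le\prod_{x\in V}(1+c_n(x)).$$
Removing a label whose support contains $x$ gives
$$c_{n+1}(x)\le\sum_{e:\,x\in\bar e}u_eA_n(\bar e).$$
Since $c_0=0$, induction and (9) prove both claims. ∎

Put $\Xi(V)=\sum_{\bar{\mathcal S}\subset V}\omega(\mathcal S)$, so that $\Xi(\varnothing)=1$.

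**Proposition 10.** Under (8), every $\Xi(V)$ is nonzero, and for $x\in V$,
$$\Big|\frac{\Xi(V)}{\Xi(V\setminus\{x\})}-1\Big|\le1-e^{-a}.\tag{10}$$
In particular, $\Xi(\Omega)$ has a logarithm of modulus at most $a(m+1)$ that is continuous in the perturbations.

*Proof.* We use induction on $|V|$. By (ii),
$$\Xi(V)=\Xi(V\setminus\{x\})+\sum_{\substack{\mathcal S\text{ connected}\\x\in\bar{\mathcal S}\subset V}}\omega(\mathcal S)\,\Xi(V\setminus\bar{\mathcal S}).$$
The induction hypothesis gives $|\Xi(V\setminus\bar{\mathcal S})/\Xi(V\setminus\{x\})|\le e^{a(|\bar{\mathcal S}|-1)}$. By (iii) and Lemma 9, the left side of (10) is at most $ae^{-a}\le1-e^{-a}$.

Finally, $\Xi(\Omega)$ is a product of $m+1$ such ratios. The principal logarithm of each has modulus at most $a$. ∎

### 5.3 Correlations

Let $T_1,T_2\subset[m]$ satisfy $T_1^+\cap T_2^+=\varnothing$. A *bridge* is a sequence of distinct labels $e_1,\dots,e_k$ such that:

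* consecutive labels are adjacent;
* $e_1$, and no other label of the sequence, has support meeting $T_1^+$;
* $e_k$, and no other label of the sequence, has support meeting $T_2^+$.

**Proposition 11.** Assume (8), with all $W_e$ self-adjoint and all $W'_e=0$. Let $\varrho_1,\varrho_2,\varrho_{12}$ be the marginals of the Gibbs state of $K+W_{\mathcal P}$ on $T_1$, $T_2$ and $T_1\cup T_2$. With $n=|T_1|+|T_2|$,
$$\|\varrho_{12}-\varrho_1\otimes\varrho_2\|_1\le2e^n\sum_{\text{bridges}}\ \prod_iq_{e_i}.$$

*Proof.* We use the familiar device of swapping components between two replicas; compare [18]. Define the operator $\omega_1(\mathcal S)$ by $\operatorname{Tr}[\omega_1(\mathcal S)O]=\omega(\mathcal S;T_1,O)$, and define $\omega_2,\omega_{12}$ likewise. Property (iii) bounds their trace norms. By (i),
$$\Xi(\Omega)^2(\varrho_{12}-\varrho_1\otimes\varrho_2)=\sum_{\mathcal S,\mathcal S'}\big[\omega_{12}(\mathcal S)\,\omega(\mathcal S')-\omega_1(\mathcal S)\otimes\omega_2(\mathcal S')\big].$$

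First consider pairs for which no component of $\mathcal S\cup\mathcal S'$ meets both $T_1^+$ and $T_2^+$. Exchange the parts of $\mathcal S$ and $\mathcal S'$ lying in components that meet $T_2^+$. This is an involution on such pairs. By (ii), the first term for a pair equals the second term for its image. These pairs therefore contribute zero in total.

For any other pair, let $\mathcal C$ be the union of the components meeting $V_0=T_1^+\cup T_2^+$. Fix $\mathcal S\cap\mathcal C$ and $\mathcal S'\cap\mathcal C$. Summing over the remaining labels gives the factor $\Xi(\Omega\setminus(V_0\cup\bar{\mathcal C}))^2$. By (10), its ratio to $\Xi(\Omega)^2$ has modulus at most $e^{2a|V_0\cup\bar{\mathcal C}|}$.

Each label of $\mathcal C$ lies in $\mathcal S$, in $\mathcal S'$, or in both, and $2p_e+p_e^2\le3p_e$. Since $|V_0|\le2n$, we obtain
$$\|\varrho_{12}-\varrho_1\otimes\varrho_2\|_1\le2e^{5an}\sum_{\mathcal C}\prod_{e\in\mathcal C}u_e.$$

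Every $\mathcal C$ in this sum contains a bridge, namely a shortest path from $T_1^+$ to $T_2^+$. After its removal, each remaining component meets $V_0\cup\bigcup_i\bar e_i$. By Lemma 9, summing over these components costs at most $e^{2an}\prod_ie^{a|\bar e_i|}$. Since $7a\le1$, the claim follows. ∎

## 6. Proofs of the main results

Set $a=\kappa/8$. We may pad $\Lambda$ with sites carrying one-dimensional Hilbert spaces.

Partition the sites into intervals of length at least $R$, and use these as cells. Call $S$ *short* if $\operatorname{diam}S\le R$ or if $S$ lies in one cell. A short set meets at most two cells, and they are adjacent. Hence
$$K=\beta\sum_{S\text{ short}}\Phi_S$$
is a $J$-chain for any $J\ge1+\beta\,\mathsf j(R)$.

Group the cells into blocks of $\ell$ cells. Use the sets $S$ as labels, with $T_S$ the set of blocks meeting $S$, and put
$$W_S=\Psi_S+\beta\Phi_S\mathbf 1_{\{S\text{ not short}\}},\qquad W'_S=\Psi'_S.$$
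Note that $e^{7a|T_S|}\le e^{\kappa|S|}$.

### Proof of Theorem 1

Take cells of length exactly $R$, with $J=1+\beta\,\mathsf j(R)$ and $\varepsilon=a/26$. Condition (8) holds if
$$\ell R\big(\beta\,\mathsf t(R)+\|\Psi\|_\kappa+\|\Psi'\|_\kappa\big)\le\varepsilon.$$
By (3), this follows from (1) for a suitable $C_\kappa$.

By (i), $Z(\Psi,\Psi')=N_{[m]}\Xi(\Omega)$, and $N_{[m]}$ does not depend on the perturbations. Proposition 10 shows that $Z(\Psi,\Psi')\ne0$. It also bounds the logarithm of the ratio by $2a(m+1)\le|\Lambda|$.

Under (D),
$$\mathsf j(R)\le g\sum_{k\ge1}kF(k)<\infty,\qquad\mathsf t(R)\le2g\sum_{k>R/2}F(k)\le CR^{1-\alpha}.\tag{11}$$
Since $\alpha>2$, some $R\le e^{C(1+\beta)}$ makes $R\beta\,\mathsf t(R)$ at most half the right side of (1). The other half gives the radius $r_\beta$. ∎

### Proof of Theorem 2

Here $\Psi=\Psi'=0$, and constants depend only on $\kappa,g,F$.

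**Choice of scales.** Subadditivity of $r^s$ and summability of $(1+r)^{-\alpha}$ give a constant $c$ with
$$\sum_{k\in\mathbb Z}F(|i-k|)F(|k-j|)\le cF(|i-j|).\tag{12}$$
Fix $\varepsilon\le a/26$ with $13\varepsilon c^2/F(1)\le\frac12$. Take $J=1+\beta g\sum_kkF(k)$. By (11), this choice is valid for every $R$. Thus $\ell\le e^{C(1+\beta)}$ is fixed before $R$ is chosen.

Put $L=\ell R$, and partition the padded chain into consecutive intervals $Q_i$ of length $L$. Define
$$D(i,j)=\beta\sum_{\substack{\operatorname{diam}S>R\\S\text{ meets }Q_i\text{ and }Q_j}}e^{\kappa|S|}\|\Phi_S\|.$$
For $|i-j|\le1$ we have $D(i,j)\le\beta L\,\mathsf t(R)$. For $|i-j|=k\ge2$, condition (D) gives
$$D(i,j)\le\beta gL^2F((k-1)L)\le C\beta L^{2-\alpha}F(k).$$
In both cases $D(i,j)\le\gamma F(|i-j|)$, where $\gamma=C\beta\ell R^{2-\alpha}$. Choose $R\le e^{C(1+\beta)}$ so that
$$\gamma\Big(1+2\sum_{k\ge1}kF(k)\Big)\le\varepsilon.\tag{13}$$
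Then $L\le\xi=e^{C(1+\beta)}$, after enlarging $C$.

If $\operatorname{dist}(X,Y)<2L$, the theorem holds as soon as $CF(2)\ge2$. Assume from now on that $\operatorname{dist}(X,Y)\ge2L$.

**Choice of blocks.** Let $I_X=\{i:Q_i\cap X\neq\varnothing\}$, and define $I_Y$ likewise. These index sets are at distance at least two.

Merge each maximal run of intervals indexed by $I_X$ into a single block, and do the same for $I_Y$. Call these the *root blocks*. They form sets $T_1,T_2$ with $T_1^+\cap T_2^+=\varnothing$ and $|T_1|+|T_2|\le n_X+n_Y$. Every other $Q_i$ is a block by itself. Divide each block into $\ell-1$ cells of length $R$, followed by one cell containing the rest. The last cell may be very long, which is allowed because a $J$-chain has arbitrary one-cell terms.

If a set that is not short meets a block $Q_i\cup\dots\cup Q_j$, then it either meets $Q_i$ or leaves the block. The sum in (8) for this block is therefore at most
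$$D(i,i)+\sum_{u\in[i,j],\ u'\notin[i,j]}D(u,u')\le\varepsilon,$$
by (13). So Proposition 11 applies.

**Summing the bridges.** A bridge contains no defect at a root block. Indeed, such a defect has support inside $T_1^+$ or inside $T_2^+$. It cannot be the whole bridge, and its neighbour in the bridge would meet the same set.

For any other label $e$, let $I_e$ be the set of indices $i$ such that $Q_i$ meets the corresponding set of sites or block. A common point of two consecutive supports in a bridge lies outside $T_1^+\cup T_2^+$, so the blocks next to that point are not roots. Consequently, consecutive sets in the list
$$I_X,\ I_{e_1},\ \dots,\ I_{e_k},\ I_Y$$
are at distance at most one.

By (9) and (13),
$$\sum_{e:\ i,j\in I_e}q_e\le6D(i,j)+7\varepsilon\mathbf 1_{i=j}\le13\varepsilon F(|i-j|).$$
Also $\mathbf 1_{|i-j|\le1}\le F(|i-j|)/F(1)$. Sum over an entry index and an exit index for each label, and apply (12) $2k$ times. The bridges of length $k$ contribute at most
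$$\frac1{F(1)}\Big(\frac{13\varepsilon c^2}{F(1)}\Big)^k\sum_{i\in I_X,\,j\in I_Y}F(|i-j|).$$
The sum over $k$ converges by the choice of $\varepsilon$.

Finally, for each pair $(i,j)$ choose $x\in X\cap Q_i$ and $y\in Y\cap Q_j$. Since $|x-y|/\xi\le|i-j|+1$, we have
$$F(1)F(|i-j|)\le F(|x-y|/\xi).$$
Proposition 11 and contractivity of the trace norm under partial traces complete the proof. ∎

### Proof of Corollary 3

(a) In the first case, $\mathsf j(R)$ is bounded and $R\,\mathsf t(R)\to0$. In the second, $\mathsf j(R)=o(\log\log R)$ and $R\,\mathsf t(R)=o(1/\log R)$. In either case, for each $\beta$ some $R$ makes (1) strict at $\Psi=\Psi'=0$, uniformly in $\Lambda$.

Apply Theorem 1 with $\Psi=z\Phi+\sum\lambda_i\Theta_i$ and $\Psi'=0$. The finite-volume pressures $|\Lambda|^{-1}\log Z$ are holomorphic and uniformly bounded on a fixed complex neighbourhood of $(z,\lambda)=0$. They converge at real points, by the existence of the pressure for translation-invariant interactions with $\sum_{S\ni0}\|\Phi_S\|/|S|<\infty$ [19, §6.2.4]. By Vitali's theorem the limit is holomorphic.

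(b) Concatenate the rows of a box into one chain, with no interaction between different rows. This chain satisfies (D). The norm $\|\cdot\|_\kappa$ does not depend on the ordering of the sites. We can therefore include $\beta V$ in $\Psi$ and argue as in (a).

(c) Write $N=|\Lambda|$ and $r=r_\beta$. By Theorem 1 with $\Psi'=-z\Theta$, the function $\log\operatorname{Tr}(\rho e^{zH_\Theta})$ is holomorphic and bounded by $N$ for $|z|<r$. Its $k$-th Taylor coefficient is thus at most $Nr^{-k}$ in modulus. In particular $\sigma^2\le2N/r^2$.

Put $t_0=\sigma^2r^3/(8N)\le r/4$. For $z=it$ with $|t|\le t_0$, the terms of order at least three total at most $2N|t|^3/r^3\le\sigma^2t^2/4$. The centred characteristic function therefore differs from $e^{-\sigma^2t^2/2}$ by at most $2Nr^{-3}|t|^3e^{-\sigma^2t^2/4}$. Esseen's smoothing inequality bounds the Kolmogorov distance by
$$C\int_{\mathbb R}Nr^{-3}t^2e^{-\sigma^2t^2/4}\,dt+\frac C{\sigma t_0}\le\frac{C'N}{(r\sigma)^3}.\qquad∎$$
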